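\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sy}{\mathfrak S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\disc}{disc}

\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{definition}[fact]{Definition}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{corollary}[fact]{Corollary}
\newtheorem{rremark}[fact]{Remark}
\newenvironment{remark}{\begin{rremark} \rm}{\end{rremark}}

\title{The topological classification of Bogomolov--Guan manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

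\begin{abstract}
Bogomolov--Guan manifolds are compact, simply connected, non-K\"ahler holomorphic symplectic manifolds. In each dimension $2n\geq 4$ their construction involves a nonzero integer $t$. We prove that $|t|$ is a complete invariant of their deformation, diffeomorphism, and homotopy type. We also compute their Beauville--Bogomolov--Fujiki lattice and Fujiki constant, which do not depend on $t$.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n\geq 2$ and $t\neq 0$, and take a Kodaira surface of degree $(n+1)t$. A symplectic reduction of its Douady space of $n+1$ points is an orbifold, and a finite cover of this orbifold is a compact complex manifold
$$Q_{n,t},\qquad \dim_{\C} Q_{n,t}=2n.$$
It is simply connected and holomorphic symplectic, but it has no K\"ahler metric. The manifolds $Q_{n,t}$ and their deformations are called Bogomolov--Guan manifolds. This paper decides which of them are topologically the same.

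\smallskip

{\em History.} The examples are due to Guan \cite{guan2,guan3}, and the construction sketched above is due to Bogomolov \cite{bog}. Guan found that $b_2=6$. The second cohomology carries a quadratic form satisfying the Fujiki relation, see Guan \cite{guan3} and Kurnosov--Verbitsky \cite{kv}. Algebraic reductions and automorphisms were studied in \cite{bkky}.

The closest earlier works are two recent papers. R\'ios Ortiz \cite{ro} proved that Bogomolov--Guan manifolds are not formal and have $b_3=3$. Kurnosov and R\'ios Ortiz \cite{kro} proved, among other things, that the Euler characteristic is that of the generalized Kummer variety $\Kum_n$, that the real quadratic form has inertia $(2,3,1)$, and that the fibers of the Lagrangian fibration $Q_{n,t}\to\PP^n$ vanish in rational homology.

\smallskip

{\em The classification problem.} None of these invariants depends on $t$. For $n=1$ the parameter is in fact irrelevant, since the construction always gives a K3 surface. To the best of our knowledge the following two questions were open.
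\begin{itemize}
\item Classification. How many deformation types of Bogomolov--Guan manifolds are there in a given dimension?
\item Boundedness. Do the compact simply connected non-K\"ahler holomorphic symplectic manifolds of a given dimension fall into finitely many deformation types? The introduction of \cite{kro} points out that this is unknown already in dimension four.
\end{itemize}
We answer both by working over the integers. We prove that
$$H_2(Q_{n,t};\Z)\cong \Z^6\oplus \Z/(n+1)t.$$
Hence there is exactly one deformation type for each value of $|t|$, and boundedness fails in every even dimension from four on. We also determine the integral quadratic form, and we show that modulo a large prime dividing $t$ all Betti numbers of $Q_{n,t}$ become those of $\Kum_n$.

The method is to compute $\pi_2$ in place of $H_2$. Each step of Bogomolov's construction is a covering or a fibration with a torus as base or fiber, so its effect on homotopy groups is explicit. For the Douady space itself we use the Dold--Thom theorem.

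\section{Symmetric products and Douady spaces}\label{sec:douady}

Homology and cohomology have integer coefficients unless stated otherwise.

\subsection{Notation}

Let $X$ be a compact connected complex surface. Let $X^{(m)}=X^m/\Sy_m$ be its symmetric product, $X^{[m]}$ the Douady space of subspaces of length $m$, and $\rho:X^{[m]}\to X^{(m)}$ the Douady--Barlet (Hilbert--Chow) map. Adding a base point gives inclusions $X^{(m)}\subset X^{(m+1)}$, with union $X^{(\infty)}$.

Put $\delta=-c_1(\OO_X^{[m]})$, where $\OO_X^{[m]}$ is the tautological bundle of rank $m$. The divisor of nonreduced subspaces has class $2\delta$. For $\alpha\in H^2(X;\R)$ let $\alpha^{(m)}\in H^2(X^{(m)};\R)$ be the class whose pull-back to $X^m$ is $\sum_i \mathrm{pr}_i^*\alpha$.

\subsection{Results that we will use}

\begin{fact}[Dold--Thom \cite{dt}]\label{fact:dt}
For a connected CW complex $X$ and $i\geq 1$ there is a natural isomorphism $\pi_i(X^{(\infty)})\cong H_i(X)$, under which $\pi_i(X)\to\pi_i(X^{(\infty)})$ is the Hurewicz map.
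\end{fact}

In particular, if $m$ points move along $m$ loops, then the resulting loop in $X^{(m)}$ corresponds to the sum of their homology classes. Also, the value of $\alpha^{(m)}$ on a $2$-sphere in $X^{(m)}$ is the value of $\alpha$ on the corresponding element of $H_2(X)$. Indeed, by naturality it is enough to check this for $X=\C\PP^\infty$, where it follows from the statement on the Hurewicz map.

\begin{fact}[{\cite[\S 6]{beau}}]\label{fact:pi1}
For $m\geq 2$ the maps $\pi_1(X^{[m]})\to\pi_1(X^{(m)})\to H_1(X)$ are isomorphisms.
\end{fact}

The fiber of $\rho$ over $\sum k_ix_i$, with the $x_i$ distinct, is $\prod \mathcal H_{k_i}$. Here $\mathcal H_k\subset(\C^2)^{[k]}$ parametrizes the subschemes supported at the origin. Because of the scaling action, restriction from $(\C^2)^{[k]}$ to $\mathcal H_k$ is an isomorphism in cohomology.

\begin{fact}[Ellingsrud--Str{\o}mme \cite{es}]\label{fact:es}
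The space $\mathcal H_k$ has a paving by affine spaces. The number of cells of dimension $i$ is the number of partitions of $k$ into $k-i$ parts.
\end{fact}

\begin{fact}[{Lehn--Sorger \cite[Thm.~1.1]{ls}}]\label{fact:ls}
For a partition $\lambda$ of $k$ let $D_\lambda\subset(\C^2)^{[k]}$ be the closure of the set of subschemes whose multiplicities are the parts of $\lambda$. The classes $[D_\lambda]$ form a basis of $H^*((\C^2)^{[k]};\Z[1/k!])$.
\end{fact}

\section{Kodaira surfaces, Bogomolov--Guan manifolds}\label{sec:bg}

From now on $n\geq 2$ and $m=n+1$.

\subsection{Kodaira surfaces}

Fix $\gamma\in\C$ with $|\gamma|>1$, and let $F=\C^\times/\gamma^{\Z}$. Let $c\in H_1(F)$ be the class of the unit circle. For a line bundle $K$ let $K^\times$ be the complement of the zero section, and put $K_F=K^\times/\gamma^{\Z}$. This is a principal $F$-bundle, with characteristic class $c_1(K)\otimes c$. As a smooth bundle it is the product of the circle bundle of $K$ with a circle. The tensor product gives a fiberwise multiplication $K_F\times K'_F\to(K\otimes K')_F$.

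Let $E$ be an elliptic curve, $L_0$ a line bundle of degree $t\neq 0$ on $E$, and $L=L_0^{m}$. Our Kodaira surface is
$$\pi:S=L_F\to E.$$
It is diffeomorphic to $N\times S^1$, where $N$ is a circle bundle of degree $mt$ over $E$. The Gysin sequence gives $H_1(N)\cong\Z^2\oplus\Z/mt$ and $H_2(N)\cong\Z^2$. Hence, with $\iota:F\to S$ the inclusion of a fiber,
\begin{equation}\label{eqn:S}
H_2(S)\cong \Z^4\oplus\Z/mt,\qquad\qquad \ker\big(\iota_*:H_1(F)\to H_1(S)\big)=\Z\cdot mt\,c.
\end{equation}
The two K\"unneth summands of $H^2(S)/\Tors$ are isotropic of rank two, and they are dual to each other. So the intersection lattice of $S$ is $U\oplus U$, where $U$ is the hyperbolic plane.

\subsection{The construction}\label{sec:construction}

We follow Bogomolov \cite{bog}, see also \cite[\S1.2, \S2]{kro}. For $Z\in S^{[m]}$ with $\rho(Z)=s_1+\ldots+s_m$ put $a(Z)=\sum\pi(s_i)\in E$, and let
$$W=a^{-1}(0).$$
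The map $a$ is a submersion: a constant vector field on $E$ lifts holomorphically to $S$ near the points $s_i$, and its flow moves $a(Z)$ at $m$ times the speed. Since $a$ is proper, it is a smooth fiber bundle with fiber $W$.

The divisors $b_1+\ldots+b_m$ on $E$ with sum $0$ form a projective space $\PP^n$. Let $\N$ be the line bundle on it with fiber $\bigotimes_i (L_0)_{b_i}$. The divisors through a given point form a hyperplane, hence $\N\cong\OO(t)$. For $Z\in W$ the product $s_1\cdots s_m$ is a point of $(\N^m)_F$. Define
$$\widetilde W=\{(Z,\nu)\in W\times_{\PP^n}\N_F\ :\ \nu^m=s_1\cdots s_m\}.$$
This is an unramified covering of $W$ of degree $m^2$. The group $F$ acts on it by $g\cdot(Z,\nu)=(gZ,g\nu)$, and the action is free because it is free on $\N_F$.

\begin{definition}
Put $Q=Q_{n,t}=\widetilde W/F$. A compact complex manifold is of type $(n,t)$ if it is deformation equivalent to $Q_{n,t}$ for some choice of $E$, $L_0$, $\gamma$.
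\end{definition}

Let $\ell:Q\to\PP^n$ be the induced map, and let $h\in H^2(Q)$ be the pull-back of the hyperplane class. By construction
\begin{equation}\label{eqn:torsor}
\widetilde W\cong\ell^*\N_F\quad\text{as principal $F$-bundles over $Q$.}
\end{equation}
The tautological bundle is $F$-equivariant, so it descends to $Q$. We use the letter $\delta$ for the resulting class in $H^2(Q)$ too.

\begin{fact}\label{fact:bg}
The manifold $Q$ is connected, simply connected, holomorphic symplectic, and not K\"ahler \cite{guan2,guan3,bog}. The polynomial $\eta\mapsto\int_Q\eta^{2n}$ on $H^2(Q;\C)$ is a constant times the $n$th power of a quadratic form \cite{guan3,kv}.
\end{fact}

\subsection{The ordered version}\label{sec:ordered}

Performing the same construction with $S^m$ and $S^{(m)}$ in place of $S^{[m]}$, we obtain a manifold $M$, its quotient $Y=M/\Sy_m$, and a resolution $f:Q\to Y$. Put $b_i=\pi(s_i)$ and $v_i=s_i/\nu$. Then
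\begin{equation}\label{eqn:M}
M=\Big\{(b_i,v_i)_{i=1}^m\ :\ \sum b_i=0,\ \ v_i\in (P_i)_F,\ \ \prod v_i=1\Big\},
\end{equation}
where $P_i$ is the line bundle with fiber $L_{b_i}\otimes\N^{-1}$. This is the nilmanifold of \cite[Lemma~2.1]{kro}. With $\Lambda=\{u\in\Z^m:\sum u_i=0\}$, it is a principal $\Lambda\otimes F$-bundle over the torus $B=\Lambda\otimes E$.

Let $y\in Y$ have multiplicities $k_1,\ldots,k_r$. Trivialize $L_0$ near the $b_i$, and use a flat coordinate on $E$ and a logarithmic coordinate on $F$. Over a neighborhood of $y$, the map $f$ is then the product of the Hilbert--Chow maps of the $(\C^2)^{[k_j]}$, restricted to the locus where the total center of mass is fixed. This restriction only removes a smooth factor $\C^2$.

\section{The main result}

\subsection{Statements}

\begin{theorem}\label{thm:main}
For $n\geq 2$ and $t\neq 0$ there is an exact sequence
\begin{equation}\label{eqn:main}
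0\longrightarrow H_2(S)\oplus\Z\longrightarrow H_2(Q_{n,t})\stackrel{h}{\longrightarrow}\Z\longrightarrow 0.
\end{equation}
In particular $H_2(Q_{n,t})\cong\Z^6\oplus\Z/(n+1)t$. If $X$ is of type $(n,t)$ and $X'$ is of type $(n,t')$, then the following are equivalent.
\begin{enumerate}
\item[(a)] $|t|=|t'|$.
\item[(b)] $X$ and $X'$ are deformation equivalent.
\item[(c)] $X$ and $X'$ are diffeomorphic.
\item[(d)] $X$ and $X'$ are homotopy equivalent.
\end{enumerate}
\end{theorem}

The second cohomology, even with its quadratic form, does not detect $t$.

\begin{theorem}\label{thm:lattice}
There is an integral quadratic form $q$ on $H^2(Q_{n,t})$ with
$$\int_{Q_{n,t}}\eta^{2n}=(n+1)\,(2n-1)!!\ q(\eta)^n,$$
and
$$\big(H^2(Q_{n,t}),q\big)\cong U\oplus U\oplus\langle-2(n+1)\rangle\oplus\langle 0\rangle.$$
The last summand is generated by $h$.
\end{theorem}

The torsion is not confined to low degrees.

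\begin{theorem}\label{thm:higher}\
\begin{enumerate}
\item[(i)] If $p>n+1$ is a prime dividing $t$, then $\dim H^j(Q_{n,t};\FF_p)=b_j(\Kum_n)$ for all $j$.
\item[(ii)] Let $o$ be the order in $H^{2n}(Q_{n,t})$ of the class $h^n$ of a general fiber of $\ell$. Then $o$ divides $t$, and $t$ divides $(n+1)!\,o$. In particular $o=|t|$ if $t$ is prime to $(n+1)!$.
\end{enumerate}
\end{theorem}

The three theorems are proved in Sections \ref{sec:proof}, \ref{sec:lattice}, and \ref{sec:higher}.

\begin{remark}
Since $b_3=3$ by \cite{ro}, the universal coefficient theorem gives $H^3(Q_{n,t})\cong\Z^3\oplus\Z/(n+1)t$.
\end{remark}

\begin{remark}
Theorem \ref{thm:lattice} refines the inertia $(2,3,1)$ found in \cite[Thm.~2]{kro}, and Theorem \ref{thm:higher}(ii) refines the rational vanishing of the fiber class proved there. The lattice is the orthogonal complement of a basis vector of $U$ in the Kummer lattice $U^{\oplus3}\oplus\langle-2(n+1)\rangle$, and the Fujiki constant is that of $\Kum_n$.
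\end{remark}

\subsection{The fourfolds}

For $n=2$ we have $H_2\cong\Z^6\oplus\Z/3t$, the lattice is $U^{\oplus 2}\oplus\langle-6\rangle\oplus\langle0\rangle$, and $\int\eta^4=9q(\eta)^2$. The Euler characteristic is $108$ by \cite{kro}, so $b_4=100$. Let $p\geq 5$ be a prime dividing $t$, and put $r_j=\dim(\Tors H^j\otimes\FF_p)$. From $\dim H^j(Q;\FF_p)=b_j+r_j+r_{j+1}$ and Theorem \ref{thm:higher}(i) we obtain the following table.
$$
\begin{array}{c|ccccccccc}
j&0&1&2&3&4&5&6&7&8\\ \hline
b_j(Q)&1&0&6&3&100&3&6&0&1\\
\dim H^j(Q;\FF_p)&1&0&7&8&108&8&7&0&1\\
r_j&0&0&0&1&4&4&1&0&0
\end{array}
$$
The value $r_3=1$ agrees with Theorem \ref{thm:main}, whose proof is independent of that of Theorem \ref{thm:higher}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

{\sl Notation.} In this section $A=\Q/\Z$. Recall that $H^i(-;A)=\Hom(H_i(-),A)$, and that the functor $\Hom(-,A)$ is exact and kills no nonzero group. In Sections \ref{sec:sym} and \ref{sec:hilb}, $X$ is any compact connected complex surface.

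\subsection{The second homotopy group of a symmetric product}\label{sec:sym}

Stability statements of the following kind go back to Dold and Puppe \cite{dp}. Our surface is not simply connected, and we need the exact range, so we include a proof.

\begin{lemma}\label{lem:sym}
For $m\geq 3$ the map $\pi_2(X^{(m)})\to\pi_2(X^{(\infty)})=H_2(X)$ is an isomorphism.
\end{lemma}

\begin{proof}
It is enough to show that $\pi_2(X^{(k-1)})\to\pi_2(X^{(k)})$ is an isomorphism for $k\geq 4$. Symmetric products preserve homotopy equivalences. Hence, after triangulating $X$ and collapsing a maximal tree, we may assume that $X$ is the realization of a finite simplicial set whose only vertex is the base point. Then $(X^{(k)},X^{(k-1)})$ is a finite CW pair. We claim that
\begin{equation}\label{eqn:vanish}
H^i(X^{(k)},X^{(k-1)};\mathcal L)=0\qquad\text{for $i\leq 3$ and every local system $\mathcal L$.}
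\end{equation}

The complement $X^{(k)}\setminus X^{(k-1)}$ is the disjoint union of the pieces
$$Z=\prod_e e^{(j_e)},\qquad \sum_e j_e=k,$$
where $e$ runs over the open cells of $X$ of positive dimension. Within the complement, the closure of a piece meets only that piece and pieces with smaller $\sum j_e\dim e$. Each piece is contractible, so $\mathcal L$ is constant on it. Therefore it suffices to show that $H^i_c(Z;G)=0$ for $i\leq 3$ and every abelian group $G$.

If all $j_e\leq 1$, then $Z$ is a Euclidean space of dimension at least $k\geq 4$, and we are done. Otherwise $Z=(\R^d)^{(j)}\times Z'$ with $j\geq 2$. By the Leray spectral sequence of the projection to $Z'$ it is enough to treat the first factor.
\begin{itemize}
\item If $d=1$, this factor is $\R\times[0,\infty)^{j-1}$, and all its compactly supported cohomology vanishes.
\item If $d\geq 2$, it is the product of $\R^d$ and the open cone over $S^{d(j-1)-1}/\Sy_j$. The latter space is nonempty and connected, so $H^0_c$ and $H^1_c$ of the cone vanish. Thus $H^i_c=0$ for $i\leq d+1$, and $d+1\geq 3$.
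\end{itemize}
This proves (\ref{eqn:vanish}).

By Fact \ref{fact:pi1} the two spaces have the same fundamental group $\Pi$. Apply (\ref{eqn:vanish}) to $\mathcal L=\Hom(\Z[\Pi],A)$. It follows that the pair of universal covers has no homology in degrees at most $3$. So the universal covers have the same $H_2$, and the Hurewicz theorem finishes the proof.
\end{proof}

\subsection{The second homotopy group of a Douady space}\label{sec:hilb}

\begin{proposition}\label{prop:hilb}
For $m\geq 3$ the map
$$(\rho_*,\delta):\pi_2(X^{[m]})\longrightarrow H_2(X)\oplus\Z$$
is an isomorphism.
\end{proposition}

\begin{proof}
By Fact \ref{fact:es} the space $\mathcal H_k$ is connected, its cohomology is free and even, and $H^2(\mathcal H_k)\cong\Z$ for $k\geq 2$. This group is generated by $\delta$. To see this let $J=(y,x^{k-1})\subset\C[x,y]$ and $\mathfrak m=(x,y)$. The ideals $I$ with $\mathfrak mJ\subsetneq I\subsetneq J$ form a projective line in $\mathcal H_k$. On this line the tautological bundle is an extension of a trivial bundle by $J/I=\OO(1)$, so $\delta$ has degree $-1$.

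By proper base change $\rho_*A=A$ and $R^1\rho_*A=0$. Consider the finite map
$$\sigma:X\times X^{(m-2)}\to X^{(m)},\qquad (x,z)\mapsto 2x+z.$$
We claim that $R^2\rho_*A\cong\sigma_*A$. A point $\sum k_ix_i$ has a basis of neighborhoods $V=\prod V_i^{(k_i)}$, where the $V_i$ are small disjoint balls. The set $\sigma^{-1}(V)$ has one component for each $i$ with $k_i\geq 2$. Associate with this component the class $\delta_i$ of the $i$th factor of $\rho^{-1}(V)=\prod V_i^{[k_i]}$. When a cluster of points splits into smaller clusters, its tautological bundle splits accordingly, and clusters of length one contribute nothing to $\delta_i$. So the rule is compatible with restriction, and it defines a map of sheaves $\sigma_*A\to R^2\rho_*A$. By the first paragraph it is an isomorphism on stalks.

Let $\widetilde Y\to X^{(m)}$ be the universal cover. By Fact \ref{fact:pi1} its pull-back $\widetilde H\to X^{[m]}$ is the universal cover too. The pull-back of $\widetilde Y$ along $\sigma$ is connected, because $m-2\geq 1$, so that $\pi_1(X^{(m-2)})$ already maps onto $H_1(X)$. Therefore $H^0(\widetilde Y,R^2\rho_*A)=A$, and the Leray spectral sequence gives the exact sequence
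$$0\to H^2(\widetilde Y;A)\to H^2(\widetilde H;A)\to A.$$
For $u\in A$ the class $\delta\otimes u$ maps to $u$. Hence $H^2(\widetilde H;A)=H^2(\widetilde Y;A)\oplus A\delta$. Equivalently,
$$(\rho_*,\delta):H_2(\widetilde H)\to H_2(\widetilde Y)\oplus\Z$$
is an isomorphism. Now apply the Hurewicz theorem and Lemma \ref{lem:sym}.
\end{proof}

\begin{remark}
Both proofs use $m\geq 3$. Some such condition is necessary: $Q_{1,t}$ is a K3 surface, so Theorem \ref{thm:main} is false for $n=1$.
\end{remark}

\subsection{From the Douady space to $Q$}

We can now prove Theorem \ref{thm:main}. The space $W$ is the fiber of a bundle $S^{[m]}\to E$ over an aspherical base, and $\widetilde W\to W$ is a covering. Hence the map $\widetilde W\to S^{[m]}$ is injective on $\pi_1$ and bijective on $\pi_2$. By Fact \ref{fact:pi1} and Proposition \ref{prop:hilb},
\begin{equation}\label{eqn:W}
\pi_1(\widetilde W)\subset H_1(S),\qquad\qquad \pi_2(\widetilde W)\cong H_2(S)\oplus\Z.
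\end{equation}
The principal bundle $\widetilde W\to Q$ gives the exact sequence
$$0\to\pi_2(\widetilde W)\to\pi_2(Q)\stackrel{\partial}{\longrightarrow}H_1(F)\to\pi_1(\widetilde W).$$
A loop in $F$ moves each of the $m$ points along a copy of that loop in a fiber of $\pi$. So the last map, followed by the inclusion in (\ref{eqn:W}), is $m\iota_*$. By (\ref{eqn:S}) its kernel is $\Z\cdot tc$.

On the other hand, $\partial$ is, up to sign, evaluation of the characteristic class of the bundle. By (\ref{eqn:torsor}) this class is $th\otimes c$. Comparing the two descriptions of the image of $\partial$, we see that $h:\pi_2(Q)\to\Z$ is surjective, with kernel $\pi_2(\widetilde W)$. Since $Q$ is simply connected, $\pi_2(Q)=H_2(Q)$. This proves (\ref{eqn:main}). The sequence splits, and (\ref{eqn:S}) gives $H_2(Q)\cong\Z^6\oplus\Z/mt$.

By Ehresmann's theorem a manifold of type $(n,t)$ is diffeomorphic to $Q_{n,t}$. Thus (d) implies (a). The implications (b) $\Rightarrow$ (c) $\Rightarrow$ (d) are clear.

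It remains to show that (a) implies (b). Every triple $(E,L_0,\gamma)$ with $\deg L_0=t$ is of the form
$$E=\C/(\Z+\tau\Z),\qquad L_0=\OO_E\big((t-1)[0]+[u]\big),\qquad \operatorname{Im}\tau>0,\quad u\in\C,\quad |\gamma|>1.$$
The construction of Section \ref{sec:construction} works in families over this connected parameter space. So for fixed $t$ all the manifolds $Q_{n,t}$ are deformation equivalent. Finally, inversion $K^\times\to(K^{-1})^\times$ is compatible with tensor products, and it descends to an isomorphism $K_F\to(K^{-1})_F$ which intertwines $g\in F$ with $g^{-1}$. Hence $L_0$ and $L_0^{-1}$ give isomorphic manifolds. \qed

\section{Proof of Theorem \ref{thm:lattice}}\label{sec:lattice}

\subsection{Classes coming from the surface}

Let $x,y$ be invariant real $1$-forms on $E$ with $\int_Ex\wedge y=1$. A Hermitian metric on $L$ with invariant curvature gives a connection on $S\to E$. Its angular and radial components $z,w$ are $F$-invariant $1$-forms on $S$. After scaling,
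$$\int_Fz\wedge w=1,\qquad dz=\kappa\,x\wedge y\quad(\kappa\neq0),\qquad dw=0.$$
The closed forms $x\wedge z$, $x\wedge w$, $y\wedge z$, $y\wedge w$ have a nondegenerate intersection matrix, so they are a basis of $H^2(S;\R)$. We identify a class $\alpha$ with its representative in their span, and we write $(\alpha^2)=\int_S\alpha^2$.

A subscript $i$ will denote pull-back from the $i$th factor of $S^m$. The forms
$$x_i,\qquad y_i,\qquad z_i'=z_i-\frac1m\sum_jz_j,\qquad w_i'=w_i-\frac1m\sum_jw_j$$
descend to $M$, and they identify each tangent space of $M$ with $\Lambda\otimes\R^4$. Since $\sum x_i=\sum y_i=0$, the form $\sum\alpha_i$ does not change if we replace $z_i,w_i$ by $z_i',w_i'$. So it descends to a closed $\Sy_m$-invariant form $\hat\alpha$ on $M$. On $\Lambda\otimes\R^4$ it is $g\otimes\alpha$, where $g$ is the standard scalar product of $\Z^m$. We also write $\hat\alpha$ for the corresponding classes on $Y$ and on $Q$.

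The classes $\hat\alpha$ and $\alpha^{(m)}$ have the same pull-back to $\widetilde W$. Dualizing (\ref{eqn:main}), and using the comment after Fact \ref{fact:dt}, we obtain an exact sequence
\begin{equation}\label{eqn:H2}
0\to\Z h\to H^2(Q)\to H^2(S)/\Tors\ \oplus\ \Z\to0
\end{equation}
in which, after tensoring with $\R$, we have $\hat\alpha\mapsto(\alpha,0)$ and $\delta\mapsto(0,1)$. In particular $H^2(Q;\R)$ is spanned by the $\hat\alpha$, $\delta$, and $h$.

\subsection{Three integrals}

\begin{lemma}\label{lem:integrals}
We have $\int_Q\delta\,\hat\alpha^{2n-1}=0$, and
$$\int_Q\hat\alpha^{2n}=m\,(2n-1)!!\,(\alpha^2)^n,\qquad
\int_Q\delta^2\hat\alpha^{2n-2}=-2m^2\,(2n-3)!!\,(\alpha^2)^{n-1}.$$
\end{lemma}

\begin{proof}
Let $\Lambda'\subset\Lambda$ be a primitive sublattice of rank $r$, and let $M'\subset M$ be a principal $\Lambda'\otimes F$-subbundle over $\Lambda'\otimes E$. A basis of $\Lambda'$ identifies the tangent spaces of $M'$ with $(\R^4)^r$, and the product of the $r$ volume forms has integral $1$. Diagonalize $g$ on $\Lambda'\otimes\R$ by a base change of determinant $1$, with diagonal entries $g_1,\ldots,g_r$. Then $\hat\alpha$ is the direct sum of the forms $g_j\alpha$, and hence
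\begin{equation}\label{eqn:pf}
\int_{M'}\hat\alpha^{2r}=\frac{(2r)!}{2^r}\,(\disc\Lambda')^2\,(\alpha^2)^r.
\end{equation}
We have $\disc\Lambda=m$, and $M\to Y$ has degree $m!$. This gives the value of $\int_Q\hat\alpha^{2n}$.

Now let $M'$ be the locus $b_1=b_2$, $v_1=v_2$ in (\ref{eqn:M}). Since $m\geq3$, the equations of $M$ can be solved for $(b_m,v_m)$. So $M'$ is of the above form, with $\Lambda'$ the orthogonal complement of $e_1-e_2$ in $\Lambda$. Pairing with $e_1-e_2$ maps $\Lambda$ onto $\Z$, so $\Lambda'\oplus\Z(e_1-e_2)$ has index $2$ in $\Lambda$. Thus $\disc\Lambda'=2m$.

Let $\Delta\subset Q$ be the exceptional divisor of $f$, so that $[\Delta]=2\delta$. Its image $f(\Delta)$ is irreducible of dimension $2n-2$, and $M'\to f(\Delta)$ has degree $(n-1)!$. For dimension reasons $f_*[\Delta]=0$, which gives the vanishing integral. Near a general point of $f(\Delta)$ the map $f$ is the product of a smooth germ with the minimal resolution of an $A_1$ singularity. Hence $f_*([\Delta]^2)=-2[f(\Delta)]$. By the projection formula and (\ref{eqn:pf}),
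$$\int_Q\delta^2\hat\alpha^{2n-2}=\frac{-2}{4\,(n-1)!}\cdot\frac{(2n-2)!}{2^{n-1}}\,(2m)^2\,(\alpha^2)^{n-1},$$
which is the stated value.
\end{proof}

\subsection{The quadratic form}

By Fact \ref{fact:bg} and Lemma \ref{lem:integrals} there is a complex quadratic form $q$ with $\int_Q\eta^{2n}=m(2n-1)!!\,q(\eta)^n$. After multiplying $q$ by an $n$th root of unity we have $q(\hat\alpha)=(\alpha^2)$. Substitute $\eta=\hat\alpha+s\delta$. The coefficient of $s$ shows that $\delta$ is orthogonal to all $\hat\alpha$. The coefficient of $s^2$ then reads
$$\binom{2n}{2}\cdot(-2m^2)\,(2n-3)!!=m\,(2n-1)!!\cdot n\,q(\delta),$$
that is, $q(\delta)=-2m$.

The class $h$ lies in the radical of $q$. This is proved in \cite[Thm.~2]{kro}, and we recall the short argument. The pull-back of $h$ to $M$ is $\sum x_i\wedge y_i$. Its terms are cohomologous, since $d(z_i'-z_j')=\kappa(x_i\wedge y_i-x_j\wedge y_j)$, and each has square zero. Hence $h^2=0$ in real cohomology, and $q(\eta+sh)^n$ has degree at most one in $s$. As $n\geq 2$, the polynomial $q(\eta+sh)$ is constant in $s$.

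So $q$ is the pull-back, along the surjection in (\ref{eqn:H2}), of the orthogonal sum of the intersection form of $S$ and $\langle-2m\rangle$. The sequence (\ref{eqn:H2}) splits, and the theorem follows. \qed

\section{Proof of Theorem \ref{thm:higher}}\label{sec:higher}

In Sections \ref{sec:decomp} and \ref{sec:strata} we also allow $t=0$ with $L_0$ trivial. In that case $S=E\times F$, and $Q$ is the generalized Kummer variety of $S$.

\subsection{Decomposition into strata}\label{sec:decomp}

For a partition $\lambda=(\lambda_1,\ldots,\lambda_l)$ of $m$ let $M_\lambda\subset M$ be the submanifold where the first $\lambda_1$ points coincide, the next $\lambda_2$ points coincide, and so on. Its dimension is $2l-2$. Let $G_\lambda$ be the group permuting the equal parts of $\lambda$.

Over $\Q$ the next lemma is the decomposition of G\"ottsche--Soergel \cite{gs}, which is carried over to $Q$ in \cite{kro}. We follow the proof by correspondences of de Cataldo--Migliorini \cite{dcm}, keeping track of denominators.

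\begin{lemma}\label{lem:decomp}
If $m!$ is invertible in the field $\Bbbk$, then
$$H^j(Q;\Bbbk)\cong\bigoplus_\lambda H^{j-2(m-l)}(M_\lambda;\Bbbk)^{G_\lambda}.$$
\end{lemma}

\begin{proof}
Let $g_\lambda:M_\lambda\to Y$ be the natural finite map. Let $\Gamma_\lambda\subset M_\lambda\times_YQ$ be the closure of the part over which the $l$ points are distinct. By Fact \ref{fact:es} its dimension is $(2l-2)+(m-l)$. Its fundamental class defines a morphism $g_{\lambda*}\Bbbk[-2(m-l)]\to Rf_*\Bbbk$, see \cite[\S8.6]{cg}. Restricting to the $G_\lambda$-invariant summands we obtain
$$\bigoplus_\lambda(g_{\lambda*}\Bbbk)^{G_\lambda}[-2(m-l)]\longrightarrow Rf_*\Bbbk.$$
We check that this is an isomorphism on stalks.

Let $y\in Y$ have multiplicities $k_1,\ldots,k_r$. A point of $g_\lambda^{-1}(y)$ is a distribution of the parts of $\lambda$ into $r$ groups with sums $k_1,\ldots,k_r$. So the stalk of the source has a basis of $G_\lambda$-orbit sums, indexed by the tuples $(\lambda^1,\ldots,\lambda^r)$ in which $\lambda^i$ is a partition of $k_i$. By Section \ref{sec:ordered} the stalk of the target is $\bigotimes_iH^*(\mathcal H_{k_i};\Bbbk)$. The part of $\Gamma_\lambda$ near a point of the orbit maps onto the branch $\prod D_{\lambda^i}$, with degree equal to the order of the stabilizer of that point. Hence the orbit sum maps to
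$$|G_\lambda|\cdot[D_{\lambda^1}]\otimes\ldots\otimes[D_{\lambda^r}].$$
Since $|G_\lambda|$ divides $m!$, these classes form a basis by Fact \ref{fact:ls}.
\end{proof}

\subsection{The strata modulo $p$}\label{sec:strata}

\begin{lemma}\label{lem:lh}
Let $T$ be a compact torus, and let $P\to B'$ be a principal $T$-bundle whose characteristic class in $H^2(B';H_1(T))$ is divisible by an integer $k\neq0$. Then the Serre spectral sequence with coefficients in $\Z/k$ degenerates at $E_2$.
\end{lemma}

\begin{proof}
The transgression on $H^1(T;\Z/k)$ vanishes. So $H^1(P;\Z/k)$ maps onto $H^1(T;\Z/k)$, which generates $H^*(T;\Z/k)$. Apply the Leray--Hirsch theorem.
\end{proof}

Write the points of $M_\lambda$ as $(b_i,v_i)_{i=1}^l$, with one pair for each part. Let $d=\gcd(\lambda_1,\ldots,\lambda_l)$ and $\mu_i=\lambda_i/d$, and let $\Lambda_\lambda=\{u\in\Z^l:\sum\mu_iu_i=0\}$. Over $M_\lambda$ we have $\N=\bigotimes(L_0)_{b_i}^{\lambda_i}$, so the bundle
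$$\bigotimes_i P_i^{\mu_i}=\bigotimes_i(L_0)_{b_i}^{m\mu_i}\otimes\N^{-m/d}$$
is canonically trivial. Hence there is a $G_\lambda$-invariant map
$$M_\lambda\to E[d]\times F[d],\qquad (b_i,v_i)\mapsto\Big(\sum\mu_ib_i,\ \prod v_i^{\mu_i}\Big).$$
Each of its $d^4$ fibers is a principal $\Lambda_\lambda\otimes F$-bundle over a translate of $\Lambda_\lambda\otimes E$. The characteristic class has the components $c_1(P_i)\otimes c$. They are divisible by $t$, because $P_i$ is a tensor product of powers of pull-backs of $L_0$. As $\Lambda_\lambda$ is a direct summand of $\Z^l$, the characteristic class itself is divisible by $t$.

Let $p>m$ be a prime dividing $t$. By Lemma \ref{lem:lh}, the $G_\lambda$-module $H^j(M_\lambda;\FF_p)$ has a filtration whose associated graded module is
$$H^j\big(\Lambda_\lambda\otimes(E\times F)\big)^{\oplus d^4}\otimes\FF_p.$$
Since $p$ does not divide $|G_\lambda|$, the dimension of its invariants is $d^4$ times the rank of $H^j(\Lambda_\lambda\otimes(E\times F))^{G_\lambda}$. For $t=0$ the same number is the dimension of $H^j(M_\lambda;\Q)^{G_\lambda}$. Apply Lemma \ref{lem:decomp} to $Q_{n,t}$ over $\FF_p$, and to the Kummer variety over $\Q$. This proves (i).

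\subsection{The class of a fiber}

Let $\xi\in H^{2n}(M)$ be the pull-back of the class of a point of $B$. We claim that $\xi$ has order $|t|$.

Let $\omega_i\in H^2(B)$ be the pull-back of the class of a point under $b_i:B\to E$. Then $c_1(P_1)=t\omega$ with $\omega=m\omega_1-\sum_i\omega_i$. As a form on $\Lambda\otimes H_1(E)$, the class $\omega$ is the tensor product of $mu_1u_1'-\sum u_iu_i'$ and the intersection form of $E$. The first factor takes the value $-1$ on $u=e_1-e_2$, $u'=e_3-e_2$, so $\omega$ is indivisible. By Poincar\'e duality the class of a point is $\omega\beta$ for some $\beta\in H^{2n-2}(B)$. The class $c_1(P_1)$ vanishes on $(P_1)_F$, hence on $M$. Therefore $t\xi=0$. Conversely, Lemma \ref{lem:lh} shows that $H^*(B;\Z/t)$ injects into $H^*(M;\Z/t)$, so the reduction of $\xi$ modulo $t$ has order $|t|$. The claim follows.

Resolve the meromorphic map $M\dashrightarrow Q$ by a modification $\psi:\widehat M\to M$, with $\widehat M$ smooth, which is an isomorphism over the set where the $b_i$ are distinct. Let $\varphi:\widehat M\to Q$ be the resulting holomorphic map. A general fiber of $M\to B$ maps isomorphically onto a fiber of $\ell$, and $B\to\PP^n$ has degree $m!$. Hence
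$$\varphi_*\psi^*\xi=h^n,\qquad\qquad\psi_*\varphi^*h^n=m!\,\xi.$$
The first equality gives $o\mid t$, and the second gives $t\mid m!\,o$. This proves (ii). \qed

\section{On the boundedness question}

For hyperk\"ahler manifolds, the dimension, the lattice, and the Fujiki constant leave only finitely many deformation types, by the work of Huybrechts \cite{huy}. Without the K\"ahler condition this fails, and allowing bimeromorphic modifications does not restore it.

\begin{corollary}
For every $n\geq 2$ the manifolds $Q_{n,1},Q_{n,2},\ldots$ are compact, simply connected, holomorphic symplectic manifolds of dimension $2n$, with the same lattice and the same Fujiki constant. No two of them can be joined by a chain of deformations, homotopy equivalences, and bimeromorphic maps of compact complex manifolds.
\end{corollary}

\begin{proof}
The first statement is Fact \ref{fact:bg} together with Theorem \ref{thm:lattice}. By Theorem \ref{thm:main} we have $\Tors H^3(Q_{n,t})\cong\Z/(n+1)t$. This group is invariant under deformations and homotopy equivalences. As observed by Artin and Mumford \cite{am}, it is also unchanged by blowing up a submanifold $C$, since this adds only the torsion-free group $H^1(C)$ to $H^3$. By weak factorization \cite{akmw}, every bimeromorphic map of compact complex manifolds is a composition of such blow-ups and their inverses.
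\end{proof}

Two questions about the integral cohomology are not settled here. We have not determined the torsion at the primes $p\leq n+1$ in the degrees $4\leq j\leq 4n-3$, nor the exact order of the fiber class when such a prime divides $t$.

\end{document}
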